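# Strong functional representation of exchangeable laws, and the failure of Borel induced removal

Claude

*Autonomous unpublished manuscript*

## Abstract

Gerstenberg proved that every exchangeable law on a Borel data structure is represented by an almost surely natural transformation. For products of arrays he proved that the transformation can be taken natural everywhere, and he asked when this holds in general. We give a necessary and sufficient condition for all combinatorial data structures of finite VC dimension, and we extend his theorem from arrays to all compact semilattice data structures. We then construct a hereditary graph property for which the condition holds but no Borel representation exists, even off the diagonal. Consequently the removal lemmas of Petrov and of Coregliano and Razborov have no general Borel version, already for simple graphs.

## 1. Introduction

### Definitions

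We follow [G]. A *Borel data structure* $D$ assigns a standard Borel space $D_a$ to each finite set $a$, and a Borel map $D[\tau]:D_a\to D_b$ to each injection $\tau:b\to a$. These maps satisfy $D[\mathrm{id}]=\mathrm{id}$ and $D[\sigma\circ\tau]=D[\tau]\circ D[\sigma]$. It is *combinatorial* if every $D_a$ is finite and nonempty. For example, a hereditary graph property gives the structure in which $D_a$ is the set of graphs on $a$ with the property.

An *exchangeable law* $\mu$ is a family of probability measures $\mu_a$ on $D_a$ with $D[\tau]_*\mu_a=\mu_b$.

Let $R_a=[0,1]^{2^a}$ with Lebesgue measure, and let $(R[\tau]u)_e=u_{\tau(e)}$. Write $u_i$ for $u_{\{i\}}$. A family of Borel maps $\eta_a:R_a\to D_a$ *represents* $\mu$ if each $\eta_a$ has law $\mu_a$. Consider the naturality equations
$$D[\tau](\eta_a(u))=\eta_b(R[\tau]u).\tag{1}$$
We call the representation

- *weak* if each equation (1) holds for almost every $u$;
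- *off-diagonal* if (1) holds whenever the numbers $u_i$, $i\in a$, are distinct;
- *strong* if (1) holds for every $u$.

A *modification* of $\eta$ is a Borel family $\eta'$ with $\eta'_a=\eta_a$ a.e. for all $a$.

### Previous results

Building on the Aldous–Hoover–Kallenberg theory, Gerstenberg proved that every exchangeable law has a weak representation [G, Theorem 3]. He proved that it has a strong one if $D$ is a countable product of array-type structures [G, Theorem 5]. He observed that total orders have no strong representation, and asked in what circumstances one exists.

The strongest related results I know are continuous removal lemmas. Petrov [P] showed that closed constraints on a compact-valued kernel which hold a.e. can be made to hold at all tuples of distinct points. For symmetric kernels they can be made to hold at all tuples. Coregliano and Razborov [CR, Theorem 3.3] proved the off-diagonal statement for all universal theories in finite relational languages: every weak theon agrees a.e. with a strong theon.

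Both proofs use uncountable compactness and give only Lebesgue measurable maps. They therefore do not give representations in Gerstenberg's sense. Borel versions are proved in [CR] for Horn theories and for linear orders, and the general case is left open there.

### New results

Let $D$ be combinatorial, let $a,b$ be disjoint finite sets, and let $\Phi\subseteq D_{a\cup b}$. Say that $(a,b,\Phi)$ *shatters* $d$ if there are a finite set $c$, an element $x\in D_c$, and injections $\alpha_j:a\to c$ ($j\in[d]$) and $\beta_J:b\to c$ ($J\subseteq[d]$), with pairwise disjoint images, such that
$$D[\alpha_j\cup\beta_J](x)\in\Phi\iff j\in J .$$
We say that $D$ has *finite VC dimension* if no triple shatters every $d$.

This holds whenever $\log|D_{[n]}|=o(n^2)$. Indeed, a triple that shatters $2n$ realizes every $n\times n$ zero-one matrix on $(|a|+|b|)n$ points. By the Sauer–Shelah lemma it also holds for graph properties of bounded VC dimension in the usual sense.

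Call $x\in D_a$ *cloneable* if for every $n\ge1$ there is $y\in D_{a\times[n]}$ that restricts to $x$ along $i\mapsto(i,1)$ and is fixed by all permutations of $a\times[n]$ preserving the first coordinate.

**Theorem 1.** Let $D$ be combinatorial of finite VC dimension, and let $\eta$ be a weak representation of $\mu$.

(a) $\eta$ has an off-diagonal modification.

(b) $\mu$ has a strong representation if and only if every $x$ with $\mu_a(\{x\})>0$ is cloneable. In that case $\eta$ has a strong modification.

(c) If $D$ is a hereditary graph property, the condition in (b) always holds.

Part (a) extends the Borel removal lemma of [CR] from linear orders to all theories of finite VC dimension, such as permutations and cyclic orders. Parts (b) and (c) give strong representations of all exchangeable partitions, hierarchies, interval graphs and cographs.

**Theorem 2.** Suppose that each $D_a$ is a compact metrizable space with a continuous, associative, commutative and idempotent operation $\vee$. Suppose that each $D[\tau]$ is a continuous homomorphism. Then every weak representation has a strong modification, so every exchangeable law on $D$ has a strong representation.

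This contains [G, Theorem 5]: identify each space of array entries with a compact subset of $[0,1]$ and use the coordinatewise maximum. It also covers Gerstenberg's set systems (union), partial orders (intersection) and $[0,1]$-valued pseudometrics (maximum). The proof develops the density point method of [ES] and [CR].

The main result is that the hypotheses of these theorems cannot simply be dropped.

**Theorem 3.** There is a $\{0,1\}$-valued graphon $H$ with the following property. Let $\mu$ be the law of the $H$-random graph, and let $\mathcal P$ be the hereditary property of having positive induced density in $H$. Then $\mu$ has no off-diagonal representation with values in $\mathcal P$. This remains true if universally measurable maps are allowed in place of Borel maps.

By Petrov's theorem for symmetric kernels, this $\mu$ is represented by a Lebesgue measurable family with values in $\mathcal P$ that satisfies (1) everywhere. In particular, every graph in $\mathcal P$ is cloneable (see the start of Section 2). The obstruction is measurability alone.

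**Corollary.** Petrov's theorem and the Induced Euclidean Removal Lemma of [CR] are false if the corrected object is required to be Borel. The limit of $H$ is not represented by any Borel strong theon for the universal theory of $\mathcal P$.

Indeed, a Borel correction in either sense would give an off-diagonal representation of $\mu$.

I do not classify all data structures that admit strong representations. I also do not know whether a property with finitely many forbidden induced subgraphs can serve in Theorem 3.

Throughout, it suffices to construct maps for finite sets $a\subseteq\mathbb N$. Naturality then extends them uniquely to all finite sets by transport along bijections.

## 2. Proof of Theorem 1

The condition in (b) is necessary for any combinatorial $D$, and no measurability is needed. Let $\eta$ satisfy (1) everywhere, and let $\mu_a(\{x\})>0$. Then $x=\eta_a(u)$ for some $u$. Let $\mathrm{pr}:a\times[n]\to a$ be the projection and put $v_e=u_{\mathrm{pr}(e)}$. Then $y=\eta_{a\times[n]}(v)$ shows that $x$ is cloneable.

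For the remaining assertions we take iterated limits along Ramsey-homogeneous sequences. Bounded alternation along such sequences is a standard device in the model theory of NIP structures [S]. For graphs, Step 1 is due to Lovász and Szegedy [LS].

### Step 1. Only the labels $u_\emptyset$ and $u_i$ matter

Let $U$ be uniform on $R_a$. Fix $i\in a$ and $\Phi\subseteq D_a$. Put $b=a\setminus\{i\}$ and
$$h=\mathbb P\big(\eta_a(U)\in\Phi\mid U_i,\ (U_e)_{e\subseteq b}\big).$$
Suppose that $0<h<1$ with positive probability.

Take $d$ disjoint copies $b_1,\dots,b_d$ of $b$ and one vertex $i$, with independent uniform labels on all subsets. The corresponding $d$ copies of $h$ are i.i.d. given $(U_\emptyset,U_i)$. So with positive probability they all lie in $(0,1)$.

Given $U_i$ and the labels inside the sets $b_j$, the $d$ events "the structure on $b_j\cup\{i\}$ lies in $\Phi$" are independent. Hence, for a positive measure set of labels inside the $b_j$, each of the $2^d$ outcomes of these events has positive conditional probability.

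Now take $2^d$ copies of $i$. Their outcomes are conditionally independent given the labels inside the $b_j$. So with positive probability all outcomes occur, and $(b,\{i\},\Phi)$ shatters $d$. This is impossible for large $d$.

Thus $\eta_a$ is a.e. independent of the coordinates $u_e$ with $i\in e$ and $|e|\ge2$. This holds for every $i$, so there are Borel maps $f_a:[0,1]\times[0,1]^a\to D_a$ with
$$\eta_a(u)=f_a\big(u_\emptyset,(u_i)_{i\in a}\big)\quad\text{a.e.}$$

### Step 2. A countable sample

Let $Q$ be the set of dyadic intervals in $[0,1]$. Let $I_n(s)$ be the dyadic interval of level $m_n$ containing $s$, where $m_1<m_2<\cdots$ are chosen as follows. For $i\in a\subseteq[n]$ and uniform $(t,w)$, resampling $w_i$ uniformly in $I_n(w_i)$ changes $f_a(t,w)$ with probability at most $2^{-n}$. Such $m_n$ exist because $f_a$ can be approximated in measure by dyadic step functions.

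Choose independent uniform points $\omega_I\in I$ for $I\in Q$. For injective $q:a\to Q$ put
$$\theta^t_a(q)=f_a\big(t,(\omega_{q(i)})_{i\in a}\big).$$
For each triple $(a,b,\Phi)$ fix a number $d$ that it does not shatter. For almost every $(t,\omega)$ the following hold.

**(A)** For all injective $q$ and $\tau$, we have $D[\tau]\theta^t_a(q)=\theta^t_b(q\circ\tau)$ and $\mu_a(\{\theta^t_a(q)\})>0$.

**(B)** Let $(a,b,\Phi)$ be a triple with $|a|=1$, and let $I_1,\dots,I_d\in Q$ be distinct. Then some $J\subseteq[d]$ is not of the form $\{j:\theta^t_{a\cup b}(I_j,\beta)\in\Phi\}$ with $\beta:b\to Q\setminus\{I_1,\dots,I_d\}$ injective.

**(C)** For a.e. $w\in[0,1]^a$, the iterated limit of $\theta^t_a\big((I_{n_i}(w_i))_{i\in a}\big)$ as the $n_i\to\infty$, in any order, is $f_a(t,w)$.

Statement (A) follows from absolute continuity, since it consists of countably many conditions.

For (B), note that for a.e. $(t,s_1,\dots,s_d)$ there is a $J$ for which
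$$\big\{w\in[0,1]^b:\{j:f_{a\cup b}(t,s_j,w)\in\Phi\}=J\big\}$$
is null. Otherwise $2^d$ independent choices of $w$ would shatter $d$ with positive probability. Now substitute the independent points $\omega_I$.

For (C), fix $i\in a$, a set $b\subseteq a\setminus\{i\}$ and an injection $\beta:b\to Q$. Let $\tilde w$ be $w$ with $w_j$ replaced by $\omega_{\beta(j)}$ for $j\in b$. Then $(t,\tilde w)$ has bounded density. For large $n$, the point $\omega_{I_n(w_i)}$ is uniform in $I_n(w_i)$ given $(t,\tilde w)$. Substituting it for $w_i$ therefore changes $f_a(t,\tilde w)$ with probability $O(2^{-n})$. By Borel–Cantelli, almost surely this happens for only finitely many $n$. There are countably many choices of $(a,i,b,\beta)$, and applying them from the innermost limit outward gives (C).

By Fubini's theorem, fix $\omega$ and a conull Borel set of $t$ on which (A)–(C) hold. For $t$ outside this set, redefine $\theta^t$ to be $\theta^{t_0}$ for one fixed $t_0$ inside it.

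### Step 3. Repeated points

This step is used only for (b). Assume the cloneability condition. We extend $\theta^t_a$ to all maps $q:a\to Q$ so that $D[\tau]\theta^t_a(q)=\theta^t_b(q\circ\tau)$ still holds.

Finitely many of these requirements involve only maps from sets of size at most some $n$ into some finite $Q_0\subseteq Q$. By (A), the structure that $\theta^t$ induces on $Q_0$ is cloneable. Let $y\in D_{Q_0\times[n]}$ be a clone. Assign to $q$ the value $D[\tilde q](y)$, where $\tilde q:a\to Q_0\times[n]$ is any injective lift of $q$. By the symmetry of $y$, this value does not depend on the lift. It satisfies the finitely many requirements and agrees with the old value for injective $q$.

By compactness of the countable product $\prod_{(a,q)}D_a$, a full extension exists. Take the lexicographically least one. It is Borel in $t$, because an initial segment extends to a solution exactly when it is compatible with each finite set of requirements.

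The extension satisfies the following variant of (B), where $I_j$ also denotes the constant map on $a$.

**(B′)** For every triple $(a,b,\Phi)$ and all $I_1,\dots,I_d\in Q$, some $J\subseteq[d]$ is not of the form $\{j:\theta^t_{a\cup b}(I_j,\beta)\in\Phi\}$ with $\beta:b\to Q$.

Otherwise, let $c$ be a disjoint union of $d$ copies of $a$ and $2^d$ copies of $b$. Let $q:c\to Q$ combine the constant maps $I_j$ with the witnesses $\beta$. Then $\theta^t_c(q)$ shows that the triple shatters $d$.

### Step 4. The limits

Fix $t,s\in[0,1]$. For each triple covered by (B), or by (B′) when proving (b), colour $\{n_1<\dots<n_d\}$ by the first missing set $J$ for $I_{n_1}(s),\dots,I_{n_d}(s)$.

Ramsey's theorem and diagonalization give an infinite set $N(t,s)\subseteq\mathbb N$ that is homogeneous for each of these colourings after finitely many elements are deleted. The usual proof only ever chooses a least element, or the first colour that occurs infinitely often. So $N(t,s)$ can be taken Borel in $(t,s)$.

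A zero-one sequence with $2d$ changes of value contains every word of length $d$ as a subsequence. Hence the sequence
$$\mathbf 1\big[\theta^t_{a\cup b}(I_n(s),\beta)\in\Phi\big],\qquad n\in N(t,s),\tag{2}$$
has a number of changes that is bounded independently of $\beta$. In case (a) we omit the undefined terms.

Let $u\in R_a$ and $t=u_\emptyset$, and let $s_1<\dots<s_k$ be the distinct values of the $u_i$. In case (a), assume $k=|a|$, and leave $\eta_a$ unchanged at other points. Define
$$\eta'_a(u)=\lim_{n_1\in N(t,s_1)}\cdots\lim_{n_k\in N(t,s_k)}\theta^t_a(q),\qquad q(i)=I_{n_j}(s_j)\ \text{ if }u_i=s_j .$$
In case (a), $q$ is injective once all $n_j$ are large.

The limits exist. By (2), the indicator of each value of $\theta^t_a(q)$ has a bounded number of changes in each variable $n_j$, uniformly in the others. This gives the innermost limit. The bounds pass to pointwise limits, so the argument repeats.

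The map $\eta'_a$ is Borel, and it equals $\eta_a$ a.e. by (C). It satisfies (1), because $D[\tau]$ commutes with limits in finite sets and limits over unused variables have no effect. This proves (a) and (b).

### Step 5. Graphs

Let $x$ be a graph with $\mu_a(\{x\})>0$. For a positive measure set of $t$, the set $\{w:f_a(t,w)=x\}$ has positive measure. Fix $M$ and sample $M$ points near each coordinate of a density point of this set. This shows that, with positive probability, every transversal of $a\times[M]$ induces $x$.

So some graph on $a\times[M]$ with the property has all its transversals inducing $x$. If $M$ is large, Ramsey's theorem gives a clique or an independent set of size $n$ in each fibre. Their union induces the required clone. ∎

## 3. Proof of Theorem 2

Let $\eta$ be a weak representation. For $u\in R_a$, let $\nu^m_a(u)$ be the law of $\eta_a(u')$, where $u'$ is uniform in the dyadic box of level $m$ containing $u$. The point $R[\tau]u'$ is uniform in the box of $R[\tau]u$, and (1) holds a.s. at $u'$. Therefore
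$$D[\tau]_*\nu^m_a(u)=\nu^m_b(R[\tau]u)\quad\text{for every }u.\tag{3}$$

Let $S_a(u)$ be the closed set of those $x\in D_a$ for which every open $O\ni x$ has $\limsup_m\nu^m_a(u)(O)>0$. Every compact set disjoint from $S_a(u)$ has $\nu^m_a(u)$-measure tending to $0$. In particular $S_a(u)\neq\emptyset$. We claim that
$$D[\tau](S_a(u))=S_b(R[\tau]u).\tag{4}$$
The inclusion $\subseteq$ follows from (3) and continuity. If $y$ lies outside the compact set on the left, choose a closed neighbourhood of $y$ disjoint from that set. Its preimage is compact and misses $S_a(u)$. By (3), $y\notin S_b(R[\tau]u)$. This proves (4).

By martingale convergence, for a.e. $u$ we have $\nu^m_a(u)(O)\to\mathbf 1_O(\eta_a(u))$ for all $O$ in a countable base. Hence $S_a(u)=\{\eta_a(u)\}$ a.e.

The set $S_a(u)$ meets an open set $O$ exactly when $\limsup_m\nu^m_a(u)(O')>0$ for some basic $O'$ whose closure lies in $O$. This is a Borel condition on $u$. The Kuratowski–Ryll-Nardzewski theorem [K, 12.13] then gives Borel maps $s_j:R_a\to D_a$ with $\{s_j(u):j\ge1\}$ dense in $S_a(u)$.

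The order defined by $x\le y\iff x\vee y=y$ is closed. So any cluster point of an increasing sequence is its supremum, and increasing sequences converge. Consequently
$$\eta'_a(u)=\lim_{j}\ s_1(u)\vee\dots\vee s_j(u)$$
is Borel and equals $\sup S_a(u)$, whichever dense sequence is used. Continuous homomorphisms preserve this expression, so (4) gives (1) for $\eta'$ at every point. Finally, $\eta'_a=\eta_a$ a.e. ∎

## 4. Proof of Theorem 3

We construct a two-colouring of pairs of points of a torus that oscillates near three null sets of pairs. A Borel colouring of those null sets is nearly invariant under small translations along them. We show that no generic small perturbation of a suitable finite configuration produces a nearly invariant colouring. Marker vertices then turn this into a statement about unlabelled graphs.

Let $\mathbb T=\mathbb R/\mathbb Z$, with $\|\cdot\|$ the distance to $0$. Put
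$$X=\{x\in\mathbb T^3:x_1+x_2+x_3=0\},\qquad V=\{w\in\mathbb R^3:w_1+w_2+w_3=0\}.$$
Both carry the maximum metric, and $X$ carries Haar measure. Coordinate indices are read mod 3. Let $h_i\in V$ have entries $0,1,-1$ in positions $i,i+1,i+2$.

For $N\ge2$ let $\Gamma=\{x\in X:Nx=0\}$, with the uniform probability. An *$i$-line* is a level set of $x_i$ in $\Gamma$. There are $N$ such lines, each with $N$ points. Lines of different directions meet in exactly one point. For $z\in\{0,1\}^3$, let $z^i$ be $z$ with its $i$th bit flipped.

### 4.1. A rigidity lemma

Suppose we are given maps $\delta_z:\Gamma\to V$ for $z\in\{0,1\}^3$. For given $z$ and $i$, call a pair $(A,B)$ of nonempty subsets of $\Gamma$ *tight* if the set
$$\Delta=\{\delta_{z^i}(v)-\delta_z(u):u\in A,\ v\in B\}$$
satisfies
$$\operatorname{diam}\Delta\le4\min_{w\in\Delta}|w_i| .$$
Tightness passes to nonempty subsets. It is unchanged when $(z,A)$ and $(z^i,B)$ are swapped.

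The next lemma is in the spirit of Korn's inequality and of linearity testing [BLR]. What matters is that its constant does not depend on $N$.

**Lemma 4.** There is an absolute constant $\kappa\in(0,1)$ with the following property. For every $N\ge2$ and all injective maps $\delta_z:\Gamma\to V$, there are $z$ and $i$ such that at least $\kappa N$ of the $i$-lines $\Lambda$ satisfy one of the following:

- **(R)** There is a tight pair $A,B\subseteq\Lambda$ with $|A|,|B|\ge\kappa N$.
- **(S)** There are $A,B\subseteq\Lambda$ with $|A|\ge\kappa N$ and $|B|\ge0.99N$ such that $(\{u\},B)$ is tight for every $u\in A$.

*Proof.* We use repeatedly that a $[0,1]$-valued variable with mean at least $\gamma$ is at least $\gamma/2$ with probability at least $\gamma/2$.

Put $\beta=10^{-8}$ and $K=10^4$. Let $\rho$ be the least number such that for each $z$ there is $c_z\in V$ with $\mathbb P(|\delta_z-c_z|>\rho)\le\beta$. By injectivity, $\rho>0$. Write
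$$g_z=\delta_z-c_z,\qquad F(r)=\max_z\mathbb P(|g_z|>r),\qquad o_{z,i}=(c_{z^i}-c_z)_i .$$

**Case 1: $|o_{z,i}|>3\rho$ for some $z,i$.** The sets $\{|g_z|\le\rho\}$ and $\{|g_{z^i}|\le\rho\}$ form a tight pair, since $\operatorname{diam}\Delta\le4\rho$ and $|w_i|>\rho$ on $\Delta$. Both sets have density at least $1/2$ on a fraction at least $1-4\beta$ of the $i$-lines. This gives (R).

From now on assume $|o_{z,i}|\le3\rho$ for all $z,i$.

**Case 2: $F(10^j\rho)>10^{-3j}\beta$ for some $1\le j\le4$.** Take the least such $j$, and put $r=10^{j-1}\rho$ and $\phi=10^{-3(j-1)}\beta$. Then $F(r)\le\phi$, and some $z$ has $\mathbb P(|g_z|>10r)>\phi/1000$.

Call an $i$-line *bad* if more than 1% of its points have $|g_{z^i}|>r$. In each direction, at most a fraction $100\phi$ of the lines are bad. So the points lying on two bad lines have density at most $3\cdot10^4\phi^2<\phi/2000$. Hence the points $u$ that have $|g_z(u)|>10r$ and lie on at most one bad line have density at least $\phi/2000$.

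For such a point, two coordinates of $g_z(u)$ exceed $5r$ in absolute value, because the coordinates sum to zero. Therefore, for some $i$, the set
$$U=\{u:\ |g_z(u)_i|>5r\text{ and the $i$-line through $u$ is not bad}\}$$
has density at least $\phi/6000$. On at least a fraction $\phi/12000$ of the $i$-lines $\Lambda$, it has density at least $\phi/12000$.

On such a line take $A=U\cap\Lambda$ and $B=\{v\in\Lambda:|g_{z^i}(v)|\le r\}$. The line is not bad, so $|B|\ge0.99N$. For $u\in A$, the pair $(\{u\},B)$ has $\operatorname{diam}\Delta\le2r$ and $|w_i|>5r-r-3\rho\ge r$ on $\Delta$. Since $\phi\ge10^{-9}\beta$, this gives (S).

**Case 3: $F(K\rho)\le\beta K^{-3}$.** By minimality of $\rho$, some $z$ satisfies $\mathbb P(|g_z-c|>\rho/2)>\beta$ for every $c\in V$. Let $d=g_z\mathbf 1[|g_z|\le K\rho]$. Then $\mathbb P(|d-\mathbb Ed|>\rho/2)\ge\beta/2$, so
$$\sum_i\operatorname{Var}d_i\ge\beta\rho^2/8 .$$

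Write $d_i-\mathbb Ed_i=\ell_i+e_i$, where $\ell_i$ is the average of the left side over $i$-lines. The $\ell_i$ have mean zero and are pairwise independent, hence orthogonal. Also $\sum_i\ell_i=-\sum_ie_i$. Thus $\sum_i\mathbb E\ell_i^2\le3\sum_i\mathbb Ee_i^2$, and so $\sum_i\operatorname{Var}d_i\le4\sum_i\mathbb Ee_i^2$. Fix $i$ with $\mathbb Ee_i^2\ge\beta\rho^2/96$.

Let $d'=g_{z^i}\mathbf 1[|g_{z^i}|\le K\rho]$. Choose a uniform $i$-line and independent uniform points $u,v$ on it, and put
$$Y=d'(v)_i+o_{z,i}-d(u)_i .$$
Conditioning on $v$ gives $\mathbb EY^2\ge\mathbb Ee_i^2$. Also $|Y|\le3K\rho$. Hence
$$\mathbb P\big(|Y|\ge10^{-6}\rho\big)\ge\frac{\beta/96-10^{-12}}{9K^2}\ge\frac{\beta}{1000K^2}.$$
Truncation affects $u$ or $v$ with probability at most $2\beta K^{-3}$. So with probability at least $\gamma=\beta/(2000K^2)$, we have $|g_z(u)|,|g_{z^i}(v)|\le K\rho$ and
$$|(\delta_{z^i}(v)-\delta_z(u))_i|\ge10^{-6}\rho .$$

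Partition the ball of radius $K\rho$ in $V$ into $M$ cells of diameter at most $10^{-7}\rho$, where $M$ is an absolute constant. By pigeonhole there are two cells whose preimages $U$ under $g_z$ and $U'$ under $g_{z^i}$ have the following properties. First, $\mathbb P(u\in U,\,v\in U')\ge\gamma/M^2$. Second, the set $\Delta$ of the pair $(U,U')$ contains some $w$ with $|w_i|\ge10^{-6}\rho$.

Since $\operatorname{diam}\Delta\le2\cdot10^{-7}\rho$, the pair $(U,U')$ is tight. On at least a fraction $\gamma/(2M^2)$ of the $i$-lines, the product of the densities of $U$ and $U'$ is at least $\gamma/(2M^2)$. This gives (R).

The three cases are exhaustive, and all the constants are absolute. ∎

### 4.2. The colouring

**Lemma 5.** There are $p\ge2$ and $\chi:\mathbb Z/p\to\{0,1\}$ with the following property. For every $E\subseteq\mathbb Z/p$ with $1\le|E|\le4$ and every $\sigma\in\{0,1\}$, the set
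$$S(E,\sigma)=\{j:\chi(j+e)=\sigma\text{ for all }e\in E\}$$
has at least $p/20$ elements, and it meets $B-A$ whenever $|A|,|B|\ge\kappa p/2$.

*Proof.* Choose $\chi$ uniformly at random. For $S=S(E,\sigma)$ put $\widehat S(k)=p^{-1}\sum_{j\in S}\exp(-2\pi\mathrm i\,jk/p)$. Its mean is $2^{-|E|}\ge1/16$ for $k=0$, and $0$ otherwise. Changing one value of $\chi$ changes it by at most $4/p$.

Apply the bounded differences inequality and a union bound over the $O(p^5)$ triples $(E,\sigma,k)$. For large $p$ we get a $\chi$ for which always $\widehat S(0)\ge1/20$ and $|\widehat S(k)|<\kappa/40$ for $k\ne0$.

Let $\alpha=\sqrt{|A||B|}/p\ge\kappa/2$. By Parseval and Cauchy–Schwarz,
$$p^{-2}\,\#\{(j,j')\in A\times B:j'-j\in S\}>\frac{\alpha^2}{20}-\frac{\kappa\alpha}{40}\ge0 .\qquad∎$$

Fix such $p$ and $\chi$, and put $L=p+1$. Define a Borel map $\psi:X\to\{0,1\}$ as follows. Given $x$, let $i$ be the least index minimizing $\|x_i\|$. If $x_i=0$, put $\psi(x)=0$. Otherwise let $n\ge0$ be the integer with $L^{-2n-2}<\|x_i\|\le L^{-2n}$, and put
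$$\psi(x)=\chi\big(\lfloor pL^nx_{i+1}\rfloor\bmod p\big).$$
This does not depend on the real representative of $x_{i+1}$.

**Proposition 6.** Let $c:X\times X\to\{0,1\}$ be universally measurable, and let $X_0\subseteq X$ be conull. Then there are finite sets $P^-,P^+\subseteq X_0$ and $\varepsilon>0$ with the following property. For almost every way of moving each $x\in P^-$ to a point $x'$ and each $y\in P^+$ to a point $y'$, by distances less than $\varepsilon$, some pair has $\psi(y'-x')\ne c(x,y)$.

*Proof.* **The configuration.** Let $N=pL^m$, with $m$ to be chosen. Choose $\xi\in X$ and $s\in\mathbb T^3$ independently and uniformly, and put $\xi_z=\xi+\sum_iz_is_ih_i$. Let $P^-$ be the union of the sets $\xi_z+\Gamma$ over $z$ of even weight. Let $P^+$ be the union over $z$ of odd weight.

Cut each $i$-line into *blocks* $\{u+(j/N)h_i:0\le j<p\}$. For each of the twelve pairs $(z,i)$ with $z$ even, a *tile of type $(z,i)$* is a product of two blocks in the same $i$-line. An element $(u,v)$ of the tile stands for the pair $(\xi_z+u,\ \xi_{z^i}+v)\in P^-\times P^+$. The pairs in a fixed tile are therefore
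$$\Big(x_0+\frac jNh_i,\ \ x_0+\Big(t+\frac{j'}N\Big)h_i\Big),\qquad0\le j,j'<p,\tag{5}$$
where $(x_0,t)$ is uniform on $X\times\mathbb T$.

The function $(x,t)\mapsto c(x,x+th_i)$ is Haar measurable, because $c$ is universally measurable. Translation is continuous in $L^1$, and $p$ is fixed. So the probability that $c$ is nonconstant on a given tile tends to $0$ as $m\to\infty$, uniformly over tiles. We can therefore fix $m$, $\xi$ and $s$ so that:

- for each type, $c$ is nonconstant on a fraction less than $\kappa^3/4$ of the tiles;
- the $8N^2$ points are distinct and lie in $X_0$;
- $Ns_i\ne0$ in $\mathbb T$ for each $i$.

By the last condition, for a pair $(x,y)$ in a tile of direction $i$, the $i$th coordinate is the only zero coordinate of $y-x$. Choose $\varepsilon<1/10$ so small that this coordinate remains strictly the closest to $0$ under all $\varepsilon$-perturbations. Require also that
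$$2\varepsilon\le L^{-2m},\qquad4p\sqrt{2\varepsilon}<1 .$$

Write the displacement of $\xi_z+u$ as $\delta_z(u)\in V$, with $|\delta_z(u)|<\varepsilon$. For almost every perturbation, each $\delta_z$ is injective and $\delta_z(u)_i\ne\delta_{z^i}(v)_i$ for all $z,i,u,v$. Fix such a perturbation. It suffices to show that, for some type, $\psi(y'-x')$ is nonconstant on a fraction at least $\kappa^3/4$ of the tiles.

**Tight rectangles in a tile.** Let $(A,B)$ be a tight pair with $A\times B$ inside the tile (5). Identify $A$ and $B$ with sets of indices $j$ and $j'$ in $\mathbb Z/p$, and fix a real representative of $t$. For $(j,j')\in A\times B$ we have
$$y'-x'=\Big(t+\frac{j'-j}N\Big)h_i+w\quad\text{for some }w\in\Delta .$$

Let $\zeta=\min_{w\in\Delta}|w_i|$, so that $0<\zeta<2\varepsilon$. By tightness, $\zeta\le|w_i|\le5\zeta$ on $\Delta$. Since $L^2>5$, the integer $n$ in the definition of $\psi$ takes at most two values on $A\times B$. Each value satisfies $n\ge m$ and $L^n\le\zeta^{-1/2}$.

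The number $pL^n(j'-j)/N=L^{n-m}(j'-j)$ is an integer congruent to $j'-j$ mod $p$. Hence
$$\psi(y'-x')=\chi\big(j'-j+\lfloor pL^n(t+w_{i+1})\rfloor\big).$$
For fixed $n$, the number inside the floor varies by at most $p\zeta^{-1/2}\cdot4\zeta<1$. So the floor takes at most two values for each $n$.

Thus there is a set $E$ with $1\le|E|\le4$ such that, on $A\times B$, we have $\psi(y'-x')=\sigma$ whenever $j'-j\in S(E,\sigma)$. By Lemma 5, both colours occur in the tile in each of the following situations:

- $|A|,|B|\ge\kappa p/2$;
- one of $A,B$ has at least $0.98p$ elements.

In the second situation we use $|B-A|+|S(E,\sigma)|>p$.

**Counting tiles.** Apply Lemma 4. If the resulting $z$ is odd, swap the two sides.

On a line satisfying (R), at least a fraction $\kappa/2$ of the blocks contain at least $\kappa p/2$ points of $A$, and likewise for $B$. So at least a fraction $\kappa^2/4$ of that line's tiles carry both colours.

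On a line satisfying (S), at least a fraction $\kappa$ of the blocks meet $A$. At least half of the blocks contain at least $0.98p$ points of $B$. So at least a fraction $\kappa/2$ of that line's tiles carry both colours.

At least a fraction $\kappa$ of the lines satisfy (R) or (S). This gives the required fraction $\kappa^3/4$. ∎

### 4.3. The graphon

Let $O_1,O_2,\dots$ be a base of open sets of $X$. Let $X^-$ and $X^+$ be copies of $X$, with points written $x^-$ and $x^+$. Put
$$\Omega=C\sqcup\{m_0,m_1,\dots\}\sqcup X^-\sqcup X^+,\qquad C=\{k_1,\dots,k_8\}.$$
Give $\Omega$ a probability measure that has an atom at each $k_l$ and each $m_j$, and is a positive multiple of Haar measure on each of $X^\pm$. Let $H$ be the adjacency function of the simple graph on $\Omega$ with exactly these edges:

- all pairs in $C$;
- $m_jm_{j+1}$ for $j\ge0$;
- $x^-y^+$ when $\psi(y-x)=1$;
- $m_jx^-$ and $m_jx^+$ when $j\ge1$ and $x\in O_j$;
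- from every point of $X^+$ to $k_1$;
- from $m_0$ to $k_1,k_2$, and from every $m_j$ with $j\ge1$ to $k_1,k_2,k_3$.

A point of $X^-$, $X^+$, $\{m_0\}$, $\{m_j:j\ge1\}$ or $C$ has respectively $0,1,2,3$ or $7$ neighbours in $C$. Any two distinct points of $\Omega$ differ in their adjacency to some atom. So $H$ is *twin-free*: no two distinct points have a.e. equal rows.

A *realization* of a finite graph is a map from its vertices to $\Omega$, not necessarily injective, that preserves adjacency and nonadjacency. A graph lies in $\mathcal P$ exactly when its realizations have positive measure.

**Lemma 7.** Let $G$ be a finite graph containing, as an induced subgraph, the restriction of $H$ to $C\cup\{m_0,\dots,m_J\}$. Every realization $\varphi$ of $G$ maps $C$ onto $C$, preserves the number of neighbours in $C$, and fixes $m_0,\dots,m_J$.

*Proof.* The graph on $\Omega\setminus C$ is 4-colourable, and each of its points has at most three neighbours in $C$. So $C$ is the only 8-clique. This gives the first two assertions.

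It follows that $\varphi(m_0)=m_0$ and that $\varphi(m_j)\in\{m_l:l\ge1\}$ for $j\ge1$. Hence $\varphi(m_1)=m_1$.

Inductively, $\varphi(m_{j+1})$ is $m_{j-1}$ or $m_{j+1}$. For $j=1$ the first option has already been excluded. For $j\ge2$ it is excluded because $m_{j-1}$ is adjacent to $m_{j-2}$ and $m_{j+1}$ is not. ∎

### 4.4. Conclusion

We use the uniqueness theorem for graphons ([BCL]; see also [J, Section 8]) in the following form. If $W$ and $H$ are graphons on standard probability spaces with the same homomorphism densities, and $H$ is twin-free, then $W(s,s')=H(\pi s,\pi s')$ a.e. for some measure-preserving map $\pi$.

Suppose that $\eta$ is a universally measurable off-diagonal representation of $\mu$ with values in $\mathcal P$. By (1), off the diagonal the edge indicators of $\eta_a(u)$ have the form $f(u_\emptyset,u_i,u_j,u_{\{i,j\}})$. Here $f$ is universally measurable and symmetric in its two middle arguments. Put
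$$W_t(s,s')=\int_0^1f(t,s,s',r)\,dr .$$

For each finite graph $G$, the homomorphism density of $G$ in $W_t$, averaged over $t$, equals its density in $H$. Applying this also to two disjoint copies of $G$ shows that the variance in $t$ is zero. So we can fix $t$ such that $W_t$ and $H$ have the same densities.

Take $\pi:[0,1]\to\Omega$ from the uniqueness theorem. After a change on a null set, $\pi$ is Borel. Since $H$ is $\{0,1\}$-valued, Fubini's theorem gives an $r$ for which $g(s,s')=f(t,s,s',r)$ satisfies
$$g(s,s')=H(\pi s,\pi s')\quad\text{a.e.}$$
Every finite set of distinct points of $[0,1]$ induces under $g$ a graph in $\mathcal P$. Indeed, that graph is a value of $\eta$ at a point whose pair labels all equal $r$.

For each atom $\omega$ of $\Omega$, choose $s_\omega\in\pi^{-1}(\omega)$ independently and uniformly. Almost surely $g(s_\omega,s_{\omega'})=H(\omega,\omega')$ for all distinct atoms. Almost surely there is also a conull Borel set $T\subseteq[0,1]$ with $g(s_\omega,s)=H(\omega,\pi s)$ for all atoms $\omega$ and all $s\in T$. Fix such a choice.

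The set $\pi(T)$ is analytic and conull. By the Jankov–von Neumann theorem [K, 18.1], $\pi|_T$ has a universally measurable section over $\pi(T)$. After discarding a null set, we obtain a conull Borel set $X_0\subseteq X$ and Borel maps $\sigma^\pm:X_0\to T$ with $\pi\sigma^\pm(x)=x^\pm$. Define
$$c(x,y)=g(\sigma^-x,\sigma^+y)$$
on $X_0\times X_0$, and put $c=0$ elsewhere. This function is universally measurable.

Take $P^-$, $P^+$ and $\varepsilon$ from Proposition 6. Choose $J$ so that each point of $P^-\cup P^+$ lies in some $O_j$ with $j\le J$ and diameter less than $\varepsilon$. Let $G$ be the graph induced by $g$ on the distinct points
$$\{s_\omega:\omega\in C\cup\{m_0,\dots,m_J\}\}\ \cup\ \sigma^-(P^-)\ \cup\ \sigma^+(P^+).$$
Then $G\in\mathcal P$, so its realizations have positive measure.

By Lemma 7, each realization sends $\sigma^-x$ to a point $(x')^-$ and $\sigma^+y$ to a point $(y')^+$. Adjacency to $m_1,\dots,m_J$ forces $x'$ and $y'$ to lie within $\varepsilon$ of $x$ and $y$. Moreover $\psi(y'-x')=c(x,y)$ for all $(x,y)\in P^-\times P^+$. By Proposition 6, the realizations form a null set. This contradiction proves Theorem 3. ∎
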